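# A short proof of the quantitative Steinitz theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov and Naszódi proved that if the convex hull of $Q\subset\mathbb R^d$ contains the unit ball, then the convex hull of at most $2d$ points of $Q$ contains the concentric ball of radius $1/(6d^2)$. We give a three-paragraph proof that uses only Carathéodory's theorem and Cramer's rule. It needs no polarity and no choice of a centre. In a separate section we improve the radius to order $d^{-3/2}/\log d$.

## 1. Introduction

Let $B$ be the closed Euclidean unit ball of $\mathbb R^d$. Steinitz's theorem says that if the origin is interior to $\operatorname{conv}Q$, then it is interior to the convex hull of at most $2d$ points of $Q$. The quantitative problem asks for a radius $r$, depending only on $d$, such that
$$B\subset\operatorname{conv}Q\quad\Longrightarrow\quad rB\subset \operatorname{conv}F\ \text{ for some } F\subset Q \text{ with } |F|\le 2d .$$

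### Previous results

Bárány, Katchalski and Pach [3] obtained $r=d^{-2d}$. The first polynomial bound is due to Ivanov and Naszódi [10]. They obtained $r=1/(5d^2)$ for finite $Q$ and $r=1/(6d^2)$ in general. They also showed that $r$ cannot exceed $2/\sqrt d$, which is conjectured to be the right order. To my knowledge their exponent $2$ has not been improved, and $1/(6d^2)$ is the bound used in the recent paper [7].

Their proof passes to the polar body $K=(\operatorname{conv}Q)^\circ$ and invokes the existence of a centre $c$ with $K-c\subset-d(K-c)$. It then takes a second polar, $(K-c)^\circ$, and applies the sparse approximation theorem of Almendra-Hernández, Ambrus and Kendall [1]. Finally, it carries the selected vertices back through both polarities.

Ivanov [6] ran the same scheme with a different centre. He obtained $r=1/(2(|Q|+d)+1)$ and deduced $r=d^{-5/2}/7$ for finite $Q$. One can also get a quadratic bound by dualizing the Helly-type theorem for the diameter in [1], whose proof uses John's theorem and polarity. All these routes go through the dual problem and a well-chosen centre.

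### What is new

The main contribution is a direct proof of the following statement, which contains both forms of the Ivanov–Naszódi theorem.

**Theorem 1.** *Let $Q\subset\mathbb R^d$ satisfy $B\subset\operatorname{conv}Q$. Then there is $F\subset Q$ with $|F|\le 2d$ and*
$$\frac1{5d^2}B\subset\operatorname{conv}F .$$
*If $Q$ is finite, then $5d^2$ can be replaced by $4d^2$.*

The point is the proof rather than the constant. Its new ingredient is a one-line observation: the negative of each term in a Carathéodory representation of a point of $B$ lies in $2\operatorname{conv}Q$. This replaces both polarities, the centre and its asymmetry estimate, and the transfer back to $Q$.

The rest of the proof selects a basis of maximal determinant, together with $d$ points that balance its sum. This selection idea comes from [1], which builds on [9, 12], and we carry it out in full. We apply it to radial contractions of the points of $Q$. Radial contractions also appear, with a second-moment estimate, in Ivanov's work on colorful volume theorems [8].

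The second result improves the exponent. Its proof uses two standard tools and is not needed for Theorem 1.

**Theorem 2.** *In Theorem 1 the radius $1/(5d^2)$ can be replaced by $1/\bigl(40\,d^{3/2}\ln(4d)\bigr)$.*

## 2. Proof of Theorem 1

We use Carathéodory's theorem in the following standard form. If $Q$ is finite and the origin is interior to $\operatorname{conv}Q$, then every $x\in\operatorname{conv}Q$ can be written as
$$x=\lambda_1q_1+\dots+\lambda_dq_d,\qquad q_j\in Q,\quad \lambda_j\ge0,\quad \sum_j\lambda_j\le1. \tag{1}$$
Indeed, $x$ lies on a segment from the origin to a point of a facet, and that point is a convex combination of $d$ points of $Q$.

Suppose first that $Q$ is finite. Put $C=\operatorname{conv}Q$ and consider the compact set
$$W=\{\lambda q:\ q\in Q,\ 0\le\lambda\le1,\ -\lambda q\in 2C\}.$$

**Step 1: every $x\in B$ is a sum of $d$ elements of $W$.** Write $x$ as in (1). Since $-x\in C$ and $0\in C$, for each $j$ we have
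$$-\lambda_jq_j=-x+\sum_{k\ne j}\lambda_kq_k\in C+C=2C .$$
So every term $\lambda_jq_j$ belongs to $W$.

**Step 2: a basis.** Choose $w_1,\dots,w_d\in W$ maximizing $|\det(w_1,\dots,w_d)|$. By Step 1, $W$ spans $\mathbb R^d$, so these vectors form a basis. By Cramer's rule and maximality, the coordinates of any $w\in W$ in this basis lie in $[-1,1]$. By Step 1 again, every $x\in B$ satisfies
$$x=a_1w_1+\dots+a_dw_d\qquad\text{with all } |a_i|\le d. \tag{2}$$

**Step 3: making the coefficients nonnegative.** Each $-w_i/2$ lies in $C$, hence so does the average $y$ of these $d$ points. It satisfies
$$w_1+\dots+w_d+2d\,y=0. \tag{3}$$
Let $F$ consist of $d$ points $p_i\in Q$ with $w_i\in[0,p_i]$, together with the $d$ points in a representation (1) of $y$. Then $|F|\le 2d$. Expanding (3) in the points of $F$ gives a linear relation whose coefficients are nonnegative and not all zero. Thus $\operatorname{conv}F$ contains the origin, and therefore also $w_1,\dots,w_d$ and $y$. Adding $d$ times (3) to (2) gives
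$$x=\sum_{i=1}^d(a_i+d)\,w_i+2d^2\,y .$$
The coefficients are nonnegative and their sum is at most $4d^2$. Hence $B\subset4d^2\operatorname{conv}F$, which proves the finite case.

For arbitrary $Q$ and $0<\rho<1$, take a polytope lying between $\rho B$ and $B$. Each of its vertices is a convex combination of finitely many points of $Q$, so $\rho B\subset\operatorname{conv}Q_0$ for some finite $Q_0\subset Q$. Apply the finite case to $\rho^{-1}Q_0$ with $\rho=4/5$. $\qquad\blacksquare$

## 3. A better exponent

To prove Theorem 2, we apply Steps 2 and 3 to a random sample of John contact points. Sampling contact points goes back to Rudelson [13], and Brazitikos [4] used sparsified John decompositions for Helly-type problems. The way we control the sum of the sample is akin to the analysis of $\ell_1$ row sampling in [5]. We use two published results.

**John's theorem** [11, 2]. If $B$ is the ellipsoid of maximal volume in a convex body, then there are unit vectors $u_1,\dots,u_N$ on the boundary of the body, with $N\le d(d+3)/2\le 2d^2$, and weights $\pi_j>0$ such that
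$$\sum_j\pi_j=1,\qquad \sum_j\pi_ju_j=0,\qquad \sum_j\pi_ju_ju_j^{\mathsf T}=\frac1dI. \tag{4}$$

**Matrix Chernoff bound** (a special case of [14, Theorem 1.1]). Let $Y_1,\dots,Y_m$ be independent random positive semidefinite $d\times d$ matrices of operator norm at most $1$, with $\sum_l\mathbb EY_l=kI$. Then
$$\mathbb P\Bigl\{\lambda_{\min}\Bigl(\sum_lY_l\Bigr)\le k/2\Bigr\}\le d\,e^{-k/8}.$$

Put
$$k=\lceil8\ln(4d)\rceil,\qquad m=kd,\qquad T=\sqrt{2d}\,(3m+d).$$

**Proposition 3.** *If unit vectors $u_1,\dots,u_N$ with $N\le2d^2$ satisfy (4), then at most $2d$ of them have a convex hull containing $T^{-1}B$.*

The argument of [1] gives this statement with $T=O(d^2)$, and it is conjectured there that $T=O(d)$ suffices.

*Proof.* Draw $v_1,\dots,v_m$ independently, choosing $u_j$ with probability $\pi_j$, and put $s=\sum_lv_l$. By (4), each $\langle u_j,v_l\rangle$ has mean $0$ and variance $1/d$, and it lies in $[-1,1]$. Since $e^t\le1+t+t^2$ on that interval,
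$$\mathbb E\,e^{\langle u_j,s\rangle}\le(1+1/d)^m\le e^k .$$
Markov's inequality gives $\mathbb P\{\langle u_j,s\rangle>2k\}\le e^{-k}$. We also apply the matrix Chernoff bound to $Y_l=v_lv_l^{\mathsf T}$. As $Ne^{-k}+de^{-k/8}<1$, we can fix a sample such that
$$\langle u_j,s\rangle\le2k\ \text{ for all } j,\qquad\quad \sum_{l=1}^m\langle v_l,z\rangle^2\ge\frac k2|z|^2\ \text{ for all } z\in\mathbb R^d. \tag{5}$$

In particular, the sample spans $\mathbb R^d$. Relabel it so that $v_1,\dots,v_d$ have maximal absolute determinant, and let $z_1,\dots,z_d$ be the dual basis. By Cramer's rule, $|\langle v_l,z_i\rangle|\le1$ for all $l$ and $i$. So (5) gives $|z_i|^2\le2m/k=2d$. Every $x\in B$ therefore has the form $x=\sum_{i=1}^da_iv_i$ with $|a_i|\le\sqrt{2d}$.

Let $L=\operatorname{conv}\{u_1,\dots,u_N\}$. By (4), the origin is interior to $L$, and
$$-s=d\sum_j\pi_j\bigl(2k-\langle u_j,s\rangle\bigr)u_j .$$
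The coefficients are nonnegative by (5), and their sum is $2kd=2m$ by (4). Thus $-s\in2mL$, and
$$y:=-\frac{v_1+\dots+v_d}{3m-d}=\frac{-s+v_{d+1}+\dots+v_m}{3m-d}\in L .$$

Let $P$ be the convex hull of $v_1,\dots,v_d$ and the $d$ vectors $u_j$ in a representation (1) of $y$. As in Step 3, the relation $v_1+\dots+v_d+(3m-d)y=0$ shows that $0\in P$, and hence $y\in P$. For $x\in B$ we obtain
$$x=\sum_{i=1}^d\bigl(a_i+\sqrt{2d}\bigr)v_i+\sqrt{2d}\,(3m-d)\,y .$$
The coefficients are nonnegative and their sum is at most $T$, so $x\in TP$. $\qquad\blacksquare$

*Proof of Theorem 2.* Suppose first that $Q$ is finite. The polytope
$$K=\{z:\langle q,z\rangle\le1\text{ for all }q\in Q\}$$
has nonempty interior and lies in $B$. Let $c+AB$ be its ellipsoid of maximal volume, with $A$ symmetric and positive definite. This ellipsoid lies in $B$, so $|c|\le1$ and $\|A\|\le1$.

Substitute $z=c+Az'$. Since $c$ is interior to $K$, the inequality $\langle q,z\rangle\le1$ becomes
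$$\langle\tilde q,z'\rangle\le1,\qquad\text{where }\ \tilde q=\frac{Aq}{1-\langle q,c\rangle}.$$
These inequalities define a polytope whose ellipsoid of maximal volume is $B$. In particular, $|\tilde q|\le1$ for all $q$. A unit vector $u$ on its boundary satisfies $\langle\tilde q,u\rangle=1$ for some $q$, so $u=\tilde q$. John's theorem and Proposition 3 now give $F\subset Q$ with $|F|\le2d$ and
$$T^{-1}B\subset\operatorname{conv}\{\tilde q:q\in F\}.$$

Consequently, if $\langle q,z\rangle\le1$ for all $q\in F$, then $|z'|\le T$ and $|z|\le T+1$. It follows that $\max_{q\in F}\langle q,\theta\rangle\ge1/(T+1)$ for every unit vector $\theta$. In other words, $B\subset(T+1)\operatorname{conv}F$.

Write $\ell=\ln(4d)$. Since $k\le8\ell+1$ and $\ell\ge4/3$,
$$T+1\le\sqrt2\,(24\ell+4)\,d^{3/2}+1\le\Bigl(27\sqrt2+\frac34\Bigr)d^{3/2}\ell<39\,d^{3/2}\ell .$$
For arbitrary $Q$, use the reduction at the end of Section 2 with $\rho=39/40$. $\qquad\blacksquare$
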